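# Gabor frames of B-splines at rational and irrational densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frameset of the cardinal B-spline $B_m$ of any order $m\ge2$ for $\beta>1$. We describe an explicit set $\mathcal S_m$ of lines and hyperbolic slits on which $\mathcal G(B_m,\alpha,\beta)$ is not a frame. Every point outside a locally finite family of algebraic arcs has a neighbourhood in which $\mathcal S_m$ is the complete list of obstructions, apart from at most one rational hyperbola. For irrational $\alpha\beta$, the frameset conjecture for B-splines holds whenever $\beta\le\frac1\alpha-\frac1{1-\alpha}$, whenever $\alpha\beta<\frac12$, and whenever $\alpha$ or $\beta$ is rational. We determine the frameset without any exception for $\alpha\beta<1/(m+2)$ and, for the hat function, for $\alpha\beta\le\frac12$.

## Introduction

A window $g\in L^2(\mathbb R)$ and lattice parameters $\alpha,\beta>0$ define the Gabor family
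$$\mathcal G(g,\alpha,\beta)=\{e^{2\pi il\beta\,\cdot}g(\cdot-k\alpha)\mid k,l\in\mathbb Z\}.$$
The *frameset* $\mathcal F_g$ consists of the pairs $(\alpha,\beta)$ for which this family is a frame for $L^2(\mathbb R)$.

Kloos and Stöckler [12] linked two classes of windows, totally positive functions and exponential B-splines. For continuous integrable totally positive functions, the frameset is now known to be $\{\alpha\beta<1\}$ [5]. For B-splines, the result of [12] provides a rectangle and finitely many line segments, and the problem is open even for the cardinal B-spline $B_m=\chi_{[0,1]}*\dots*\chi_{[0,1]}$ of order $m\ge2$. The case $m=1$ was solved by Dai and Sun [4].

The values $\beta=2,3,\dots$ never give a frame [9]. It was conjectured that there are no other obstructions with $\alpha<m$ and $\alpha\beta<1$ [7]. Lemvig and Nielsen [14] disproved this, and further counterexamples with rational $\alpha\beta$ appear in [8, 13]. Additional regions of frames were found in [1, 3]. The hat function $B_2$ on the hyperbolas $\alpha\beta=1/q$ is studied in [17], and the zeros of the Zak transform of $B_m$ in [11].

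We work in the region $\mathbb H_1=\{\alpha>0,\ \beta>1,\ \alpha\beta<1\}$, which contains all these counterexamples. Let $\mathcal S_m\subset\mathbb H_1$ consist of the lines $\beta=2,3,\dots$ and the slits
$$\alpha\beta=\frac pq,\qquad |\beta-n|\le\frac{\min\{\gcd(n,p),\,n-1\}}{mq},\qquad n=2,3,\dots,\tag{0.1}$$
where $p/q$ is in lowest terms. With numerator $1$ on the right, these are obstructions of Lemvig and Nielsen. We show in Section 2 that no point of $\mathcal S_m$ gives a frame. Our main results are three converses.

In Section 4 we consider irrational $\alpha\beta$ and $\beta\notin\mathbb N$. Theorem 4.1 gives a frame, for every order $m$, if
$$\beta\le\frac1\alpha-\frac1{1-\alpha}.$$
This leaves only a band below the critical hyperbola, whose height tends to $1$ as $\alpha\to0$. Inside the band, an exception would require $k\alpha+l/\beta\in\{1,\dots,m\}$ with nonzero integers $k,l$.

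In Section 5 we include the rational densities. Section 3 defines *regular* points by explicit conditions, which fail only on a locally finite family of algebraic arcs. By Theorem 5.1, on every compact set of regular points the frameset is exactly the complement of $\mathcal S_m$, apart from finitely many rational hyperbolas. This also applies along the lines $\beta=n$, where infinitely many slits accumulate.

In Section 6 we show that there are no exceptions at all for $\alpha\beta<1/(m+2)$, and for $\alpha\beta\le\frac12$ if $m=2$. The constant $\frac12$ is sharp.

These results do not determine the whole frameset. Some irrational lattices in the band remain undecided. Theorem 5.1 is not effective, and it does not prevent exceptional hyperbolas from accumulating at non-regular points.

The proofs continue the kernel of the pre-Gramian across the knots of the spline. The combination of irrational rotations with algebraic properties of the pre-Gramian was used for rational windows in [2]. The averaging argument in Section 4 is in the spirit of the Thouless formula [18], and polynomial bases of rational vector spaces are a standard tool of systems theory [6].

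## 1. B-splines and the pre-Gramian

Throughout, $m\ge2$ and $(\alpha,\beta)\in\mathbb H_1$. We put
$$\rho=\alpha\beta,\qquad\varepsilon=1-\rho,\qquad N=\lfloor m\beta\rfloor+1,\qquad W_l=\{l,\dots,l+N-1\}.$$
By dilation, $\mathcal G(B_m,\alpha,\beta)$ is a frame if and only if $\mathcal G(\phi,\rho,1)$ is one, where
$$\phi(t)=\phi_\beta(t)=\sum_{j=0}^m(-1)^j\binom mj(t-j\beta)_+^{m-1}.$$
This function is positive on $(0,m\beta)$ and zero elsewhere. It equals $t^{m-1}$ on $[0,\beta]$ and satisfies $\phi(m\beta-t)=\phi(t)$.

For an arbitrary complex sequence $c$, let $F_c=\sum_lc_l\phi(\cdot-l)$. The points $l+j\beta$, with $l\in\mathbb Z$ and $0\le j\le m$, are called *knots*. If $t$ is not a knot, $\phi_{[t]}$ denotes the polynomial that agrees with $\phi$ near $t$. With $\nabla_\beta U=U-U(\cdot-\beta)$ we have
$$F_c=\nabla_\beta^mU\qquad\text{whenever}\qquad U^{(m)}=(m-1)!\sum_lc_l\delta_l.\tag{1.1}$$

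Let $K(x)\subset\mathbb C^{\mathbb Z}$ be the kernel of the pre-Gramian $P(x)=(\phi(x+k\rho-l))_{k,l\in\mathbb Z}$. Thus $c\in K(x)$ means that $F_c$ vanishes at the *samples* $x+\rho\mathbb Z$. With $(Sc)_l=c_{l+1}$,
$$K(x+k\rho-l)=S^lK(x).\tag{1.2}$$

The interval $l+[\frac\varepsilon2,1-\frac\varepsilon2]$ contains a sample, whose equation expresses $c_l$ by the $N$ preceding coefficients. Likewise, a sample in $l+m\beta-[\frac\varepsilon2,1-\frac\varepsilon2]$ expresses $c_l$ by the $N$ following ones. In these *pivot equations* the coefficient of $c_l$ is at least $(\varepsilon/2)^{m-1}$. In particular, an element of $K(x)$ is determined by its restriction to any $W_l$.

**Lemma 1.1.** *Let $\beta\notin\mathbb N$.*

*(a) If $F_c=0$ on $[l-1,l+2m\beta+1]$, then $c_l=0$.*

*(b) $\mathcal G(B_m,\alpha,\beta)$ is a frame if and only if $K(x)\cap\ell^\infty=\{0\}$ for every $x$.*

*Proof.* (a) Let $\mu=\sum_ic_i\delta_i$. The measure $\nabla^m_\beta\mu$ is a constant multiple of $F_c^{(m)}$. Hence $\mu(\{l+i\beta\})$, $0\le i\le2m$, is a polynomial in $i$ of degree less than $m$. No two consecutive points $l+i\beta$ are integers, so this polynomial has at least $m$ zeros and vanishes.

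(b) By [10, Theorems 2.1, 2.3 and 3.1], the following holds for a continuous $g$ in the Wiener space with $\ell^\infty$-independent integer shifts. The family $\mathcal G(g,\rho,1)$ is a frame if and only if no $\sum c_lg(\cdot-l)$ with $0\ne c\in\ell^\infty$ vanishes on a translate of $\rho\mathbb Z$. By (a), this applies to $\phi$. ∎

We also need two classical facts on splines.

**Theorem 1.2** ([15]). *If $t_1<\dots<t_r$ and $s_1<\dots<s_r$ satisfy $t_{i-m}<s_i<t_i$ for all $i$, where $t_i=-\infty$ for $i\le0$, then $\det\big((t_i-s_j)_+^{m-1}\big)>0$.*

**Theorem 1.3** (see [16, Chapter 4]). *A real spline of order $m$ on a compact interval, which has $r$ simple interior knots and vanishes on no subinterval, has at most $m+r-1$ zeros. Here multiplicities up to $m-1$ are counted.*

## 2. Obstructions near integer values of $\beta$

Write $\beta=n+\theta$ with $n\in\mathbb N$ and $0<|\theta|\le\frac12$. Let $I$ be the open interval with endpoints $0$ and $m\theta$. We call a sequence *balanced* if it is $n$-periodic with mean zero.

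For balanced $c$, the function $U$ in (1.1) can be chosen $n$-periodic. Therefore
$$F_c=\nabla^m_\theta U=\pm\sum_lc_l\,\phi_{|\theta|}(\cdot-l-\inf I).\tag{2.1}$$

**Proposition 2.1.** *Let $m|\theta|\le1$. Some $K(x)$ contains a nonzero balanced sequence if and only if $n\ge2$, $\rho$ is rational and (0.1) holds. Consequently, $\mathcal S_m\cap\mathcal F_{B_m}=\emptyset$.*

*Proof.* The intervals $l+I$ are disjoint. By (2.1), such a sequence exists if and only if, for some $x$, there are two residue classes $l$ modulo $n$ for which $l+I$ avoids $x+\rho\mathbb Z+n\mathbb Z$. This requires $n\ge2$ and $\rho=p/q$.

With $d=\gcd(n,p)$ we have $\rho\mathbb Z+n\mathbb Z=\frac dq\mathbb Z$. The condition on $l$ says that $ql$ lies in a closed arc of $\mathbb R/d\mathbb Z$ of length $d-mq|\theta|\ge0$. The position of this arc can be chosen freely by means of $x$. As $l$ runs through the classes modulo $n$, the point $ql$ takes each integer value modulo $d$ exactly $n/d$ times. So two classes can be found if and only if the length is at least $0$ for $d<n$, and at least $1$ for $d=n$. This is (0.1).

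Since (0.1) implies $m|\theta|\le\rho$, the last assertion follows from Lemma 1.1(b), and from [9] for integer $\beta$. ∎

**Lemma 2.2.** *Let $m|\theta|<1$ and $R\ge N+3$. If $F_c$ vanishes on $[-R,R]\setminus(\mathbb Z+I)$, then $c$ agrees with a balanced sequence for $|l|\le R-2$.*

*Proof.* For these $l$, the function $F_c$ vanishes on both sides of $l+I$. Hence
$$\sum_{j=0}^m(-1)^j\binom mjc_{l-jn}(t-l-j\theta)^{m-1}\equiv0.$$
Up to a factor, these $m+1$ powers satisfy only one linear relation, given by the $m$-th difference. Thus $c_l=c_{l-n}$, and $c$ agrees in the stated range with a balanced sequence plus a constant. Evaluate $F_c$ at a point of $[0,1]\setminus(\mathbb Z+I)$. By (2.1) and $\sum_l\phi(\cdot-l)>0$, the constant is zero. ∎

## 3. Samples at the knots

The rows of $P(x)$ depend analytically on $x$, except where a sample meets a knot. We now ask when these rows can be omitted.

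For $0<\tau\le\rho$, put $r=r(\tau)=\lfloor\tau/\varepsilon\rfloor+1$. Then $r\le1/\varepsilon$ and $\tau+r\rho<r$. Define
$$\Delta(\tau)=\det\big(\phi(\tau+i\rho-l)\big)_{1\le i\le r,\ 0\le l\le r-1}.$$

**Definition 3.1.** A point of $\mathbb H_1$ is *regular* if

- (R$_1$) $j\beta+k\rho\notin\mathbb Z$ for all integers $j,k$ with $|j|\le m$ and $1\le k\le1/\varepsilon$;
- (R$_2$) $\Delta(\tau)\ne0$ whenever $\tau\in(0,\rho]$ is the fractional part of one of $\beta,2\beta,\dots,m\beta$.

For $j=0$, condition (R$_1$) excludes only the hyperbolas $\rho=(q-1)/q$. All other points on the lines $\beta=2,3,\dots$ are regular.

**Lemma 3.2.** *(a) If $\beta\le\frac1\alpha-\frac1{1-\alpha}$, then $\Delta(\tau)>0$ for all $\tau\in(0,\rho]$.*

*(b) On every set where $\beta$ and $1/\varepsilon$ are bounded, the non-regular points lie in the zero sets of finitely many nonzero polynomials in $\mathbb Z[\rho,\beta]$.*

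*Proof.* Note that $\tau+i\rho=i+(\tau-i\varepsilon)$ lies in $[i,i+1)$ for $1\le i<r$, and in $(r-1,r)$ for $i=r$.

(a) The hypothesis is equivalent to $\beta\ge\rho/\varepsilon+\rho$. Hence $\tau+r\rho\le\tau/\varepsilon+\rho\le\beta$. All entries are therefore truncated powers, and Theorem 1.2 applies.

(b) The assertion is clear for (R$_1$). Suppose that (R$_1$) holds and $\tau=j\beta-n$, where $n=\lfloor j\beta\rfloor\ge j$. There are finitely many possibilities for $j,n,r$ and for the polynomial pieces of $\phi$ in the determinant. Each possibility gives a polynomial in $(\rho,\beta)$.

Evaluate this polynomial at $(1,n/j)$. The matrix becomes triangular, and each diagonal entry is $1$ or $1-m(1-n/j)^{m-1}$. The latter is positive for $m=2$. For $m\ge3$ it is nonzero because $m^{1/(m-1)}$ is irrational. So the polynomial is not zero. ∎

**Lemma 3.3.** *At a regular point there is $\eta>0$ with the following property. For every closed interval $J$ of length at most $\eta$ and every $l_0\in\mathbb Z$, there are $r\ge1$ and a set of $r$ indices $k$ such that, for all $y\in J$:*

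1. *the samples $y+k\rho$ lie in $(l_0,l_0+r)$ and are not knots;*
2. *the submatrix of $P(y)$ with these rows and the columns $l_0,\dots,l_0+r-1$ is invertible.*

*Proof.* By translation we may take $l_0=0$. Fix $y$, and let $\tau$ be the sample in $(0,\rho]$. If it is not a knot, use this sample and $r=1$. Otherwise use $\tau+i\rho$, $1\le i\le r(\tau)$. These are not knots by (R$_1$), and the matrix is invertible by (R$_2$). The same indices work near $y$, so compactness of $\mathbb R/\rho\mathbb Z$ provides $\eta$. ∎

We call such a set of rows a *block*. It expresses $c_{l_0},\dots,c_{l_0+r-1}$ by the $N$ preceding coefficients. The reflection $t\mapsto m\beta-t$ preserves $\phi$ and the knots, so it gives blocks for the opposite direction.

## 4. Gabor frames of B-splines with irrational density

**Theorem 4.1.** *Let $(\alpha,\beta)\in\mathbb H_1$, $\alpha\beta\notin\mathbb Q$ and $\beta\notin\mathbb N$. Then $\mathcal G(B_m,\alpha,\beta)$ is a frame in each of the following cases:*

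1. *$\beta\le\frac1\alpha-\frac1{1-\alpha}$;*
2. *$\alpha\beta<\frac12$;*
3. *$k\alpha+l/\beta\notin\{1,\dots,m\}$ for all nonzero integers $k,l$, which holds in particular if $\alpha$ or $\beta$ is rational;*
4. *$(\alpha,\beta)$ is regular.*

The main step is a reduction to finitely supported sequences.

**Proposition 4.2.** *Let $\rho\notin\mathbb Q$, $\beta\notin\mathbb N$, and $K(x)\ne\{0\}$ for some $x$. Then there are $y\in\mathbb R$ and a finitely supported sequence $e\ne0$ such that $F_e$ vanishes at every point of $y+\rho\mathbb Z$ that is not a knot.*

*Proof.* Assume that no such $y$ and $e$ exist.

**Step 1. The kernel is continuous and piecewise rational.** Fix $y$. The pivot equations chosen at $y$ remain solvable for $|x-y|<\varepsilon/2$. They define an extension operator $E(x):\mathbb C^{W_0}\to\mathbb C^{\mathbb Z}$ with continuous, piecewise rational entries, and
$$K(x)=E(x)\ker\big(P(x)E(x)\big).$$
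Hence $\dim K(x)$ is upper semicontinuous. The set where it is minimal is open and, by (1.2), invariant under the dense group $\mathbb Z+\rho\mathbb Z$. So $\dim K(x)=d\ge1$ is constant. Cramer's rule, applied to a nonzero minor of $P(y)E(y)$ of order $N-d$, gives a basis matrix $C(x)$ of $K(x)$ near $y$. Each of its entries is continuous and piecewise rational.

Let $P_{y^+}(x)$ and $P_{y^-}(x)$ be the polynomial matrices whose entries agree with those of $P(x)$ immediately to the right and to the left of $y$. Let $V_{y^\pm}\subset\mathbb C(x)^{\mathbb Z}$ be their kernels over the field of rational functions. The same pivots and the same minor show that the one-sided rational pieces of $C$ form a basis of $V_{y^\pm}$. Restriction to any $W_l$ is injective on these spaces.

For a finite set $W$, the spaces $V_{y^\pm}|_W$ are therefore the one-sided limits of a step function of $y$. Its set $Z(W)$ of jumps is discrete and $\rho$-periodic, and $Z(W+l)=Z(W)+l$. Put $W_l^*=W_l\cup W_{l+1}$. Since $\rho$ is irrational, for each $y$,
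$$V_{y^+}|_{W_l^*}=V_{y^-}|_{W_l^*}\quad\text{for all but finitely many }l.\tag{4.1}$$

**Step 2. An element of $V_{y^\pm}$ that is polynomial on one $W_l$ is polynomial on all of $\mathbb Z$.** Remove from $\mathbb R$ the set $Z(W_0^*)$ and the points $\{N,m\beta\}+\rho\mathbb Z$. Let $y$ range over one of the remaining intervals.

The polynomial vectors in $V_{y^\pm}|_W$ form a direct summand of $\mathbb C[x]^W$. They thus have a basis matrix with a polynomial left inverse. Denote such matrices for $W=W_0^*,W_0,W_1$ by $H,H_0,H_1$. Then
$$H|_{W_0}=H_0A_0,\qquad H|_{W_1}=H_1A_1$$
with polynomial $d\times d$ matrices $A_0,A_1$.

Suppose that $\det A_0(z)=0$ for some $z\in\mathbb C$. The range of $H(z)$ then contains a vector whose only nonzero coordinate has index $N$. Apply the polynomial row of the sample $y+k\rho\in(N,N+\rho)$. This gives $(z+k\rho-N)^{m-1}=0$, so $z$ is real and $z<y$. In the same way, the sample in $(m\beta-\rho,m\beta)$ shows that every zero of $\det A_1$ is real and greater than $y$. Hence
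$$h(y):=\frac d{dy}\log\left|\frac{\det A_0(y)}{\det A_1(y)}\right|\ge0,$$
with equality only if both determinants are constant.

Write $\operatorname{vol}M=\det(M^*M)^{1/2}$. The function
$$f(y)=\log\frac{\operatorname{vol}(C(y)|_{W_0})}{\operatorname{vol}(C(y)|_{W_1})}$$
does not depend on the basis $C(y)$ of $K(y)$. It is continuous, piecewise smooth and $\rho$-periodic on $\mathbb R$.

The function $\kappa(y)=(\log\operatorname{vol}H_0)'(y)$ does not depend on the choice of $H_0$, since a change of polynomial basis has constant determinant. It is bounded and $\rho$-periodic. By (1.2), its counterpart for $H_1$ is $\kappa(y-1)$. As the range of $H(y)$ is $K(y)|_{W_0^*}$, we obtain
$$f'(y)=h(y)+\kappa(y)-\kappa(y-1).$$
Integration over a period gives $h=0$. Thus $A_0$ and $A_1$ have polynomial inverses on every interval. This proves the claim for the passage between $W_0$ and $W_1$, and (1.2) gives the general case.

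**Step 3. Solutions of least degree do not change at the knots.** In the recursions used in Step 2, the pivot has degree $m-1$ and all other entries have degree at most $m-1$. So the maximal degree of a polynomial solution on $W_l$ does not depend on $l$.

Let $D$ be the least degree of a nonzero polynomial element of any $V_{y^\pm}$. Let $Q_{y^\pm}$ be the space of polynomial elements of degree at most $D$. Then
$$c\in Q_{y^\pm},\quad c(z)|_{W_l}=0\ \text{ for some }z\text{ and }l\quad\Longrightarrow\quad c=0.\tag{4.2}$$
Indeed, by Step 2, $c/(x-z)$ is a polynomial solution of degree less than $D$.

Let $c^-\in Q_{y^-}$. By (4.1) and Step 2, some $c^+\in Q_{y^+}$ agrees with $c^-$ on a window far to the left, and then on the whole left half-line. The sequences $c^\pm(y)$ lie in $K(y)$ and agree on a window, so they are equal.

On each window far to the right, $c^+-c^-$ is the restriction of an element of $Q_{y^+}$, again by (4.1). It vanishes at $y$, so it is zero by (4.2). Thus $c^+-c^-$ is finitely supported.

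If this difference were nonzero, we could divide it by the highest possible power of $x-y$ and evaluate at $y$. The rows of $P_{y^+}$ and $P_{y^-}$ coincide at samples that are not knots, so the result would be a sequence $e$ of the excluded kind. Hence $c^+=c^-$ and, by symmetry, $Q_{y^+}=Q_{y^-}$.

**Step 4. Conclusion.** For finite $W\supset W_0$, the space $Q_{y^\pm}|_W$ consists of the polynomial vectors of degree at most $D$ in $V_{y^\pm}|_W$. It is a step function without jumps. So $Q=Q_{y^\pm}\ne\{0\}$ is independent of $y$.

Let $c\in Q$, and let $t$ not be a knot. The choice $y=t-k\rho$ gives
$$\sum_lc_l(x)\,\phi_{[t-l]}(x+k\rho-l)=0\qquad\text{for all }x\in\mathbb C,\ k\in\mathbb Z.$$
Every polynomial piece of $F_{c(x)}$ thus has infinitely many zeros. Lemma 1.1(a) yields $c=0$, a contradiction. ∎

*Proof of Theorem 4.1.* Suppose that the family is not a frame, and take $y,e$ from Proposition 4.2. Let $l_0$ and $l_1$ be the first and last indices in the support of $e$. In case 4, Lemma 3.3 gives the contradiction $e_{l_0}=0$.

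In the other cases, consider the samples
$$t'\in(l_0,l_0+\rho],\qquad t''\in[l_1+m\beta-\rho,\ l_1+m\beta).$$
The function $F_e$ is nonzero at both, so they are knots, say $t'=l'+j'\beta$ and $t''=l''+j''\beta$. Moreover,
$$t''-t'\ge m\beta-2\rho>0,\qquad l'\le l_0\le l_1\le l''.\tag{4.3}$$
If $l'=l''$, then $j'\beta\in(0,\rho]$, which is impossible. Also $j'\ne j''$, because $\rho$ is irrational. Dividing the relation $t''-t'\in\rho\mathbb N$ by $\beta$ now contradicts the hypothesis of case 3.

The pairs $(j,k)\in\mathbb Z^2$ with $y+k\rho-j\beta\in\mathbb Z$ form a coset of a subgroup. This subgroup contains no $(0,k)$ with $k\neq0$, so it is cyclic. Hence the samples that are knots form an arithmetic progression with at most $m+1$ terms. If its difference is $s\rho$, $s\in\mathbb N$, then (4.3) gives
$$\beta\le(s+2/m)\rho\le(s+1)\rho.\tag{4.4}$$

In case 2, $F_e$ is also nonzero at $t'+\rho<l_0+1$. So $s=1$, and (4.4) contradicts $\beta>1$.

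In case 1 we have $\Delta(t'-l_0)\ne0$ by Lemma 3.2(a). Since $e_{l_0}\ne0$, one of the samples $t'+i\rho$, $1\le i\le r(t'-l_0)$, must be a knot. As $1/\varepsilon$ is irrational, $s<1/\varepsilon$. Now (4.4) contradicts $\beta\ge\rho/\varepsilon+\rho$. ∎

**Remark 4.3.** On a hyperbola $\alpha\beta=\rho$, case 1 covers all $\beta\ge\rho/\varepsilon+\rho$. By case 4 and Lemma 3.2(b), at most finitely many points of $\mathbb H_1$ on this hyperbola remain undecided if $\rho$ is transcendental.

## 5. Rational densities and the local structure of the frameset

**Theorem 5.1.** *Every regular point $(\alpha,\beta)$ has a neighbourhood in which*
$$(\alpha',\beta')\in\mathcal F_{B_m}\iff(\alpha',\beta')\notin\mathcal S_m,$$
*except possibly at points with $\alpha'\beta'=\alpha\beta\in\mathbb Q$. Consequently, on every compact set of regular points this equivalence holds outside finitely many rational hyperbolas.*

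*Proof.* Suppose not. By Proposition 2.1, there are non-frame points $(\alpha_\nu,\beta_\nu)\notin\mathcal S_m$ that converge to $(\alpha,\beta)$, with $\rho_\nu\ne\rho$ if $\rho$ is rational. The denominators of the rational numbers among the $\rho_\nu$ tend to infinity. By Lemma 1.1(b) and (1.2), the corresponding kernels satisfy
$$\#\{x\in J\mid K_\nu(x)\ne\{0\}\}\to\infty\quad\text{for every open interval }J.\tag{5.1}$$

We collect all polynomial identities of bounded degree that these kernels satisfy. Fix a free ultrafilter on $\mathbb N$, to which "almost all $\nu$" refers. Let $\mathbb K$ be the field of complex sequences modulo equality for almost all $\nu$. A polynomial $g\in\mathbb K[x]$ is represented by complex polynomials $g_\nu$ of bounded degree. Let $\boldsymbol\rho,\boldsymbol\beta\in\mathbb K$ be the classes of $(\rho_\nu),(\beta_\nu)$. Knots always refer to the limit $\beta$.

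**Step 1. Valid rows.** A *row* is a finitely supported vector $a=(a_l)_{l\in\mathbb Z}$ over $\mathbb K[x]$. It is *valid* on an open interval $J$ if, for almost all $\nu$,
$$a_\nu(x)\,c=0\qquad\text{for all }x\in J,\ c\in K_\nu(x).$$
Let $V(J)\subset\mathbb K(x)^{\mathbb Z}$ be the common kernel of these rows. By linear algebra, a row annihilates $V(J)$ if and only if its product with some nonzero polynomial is valid on $J$.

Let $\boldsymbol\phi_{[t]}$ be the polynomial $\phi_{[t]}$ with $\boldsymbol\beta$ in place of $\beta$ in each of its terms. If $\overline J+k\rho$ contains $t$ and no knot, then the row
$$\big(\boldsymbol\phi_{[t-l]}(x+k\boldsymbol\rho-l)\big)_{l\in\mathbb Z}\tag{5.2}$$
is valid on $J$. For $|J|\le\eta$, this applies to the blocks of Lemma 3.3. The determinant of each block has no zeros in $\overline J$ for large $\nu$. Hence an element of $V(J)$ is determined by its restriction to $W_0$, and $\dim V(J)\le N$.

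The spaces $V(J)$ decrease as $J$ shrinks to a point $y$, so they stabilize at a space $V_y$. We have $V_{y'}\subset V_y$ for $y'$ near $y$. By (1.2), the substitution
$$c(x)\longmapsto S^lc(x-k\boldsymbol\rho+l)\tag{5.3}$$
maps $V_y$ onto $V_{y+k\rho-l}$.

**Step 2. The space $V_y$ does not depend on $y$.** Let $\rho$ be irrational. The set where $\dim V_y$ is minimal is open and invariant under a dense group. So the dimension is constant, $V_y$ is locally constant, and the claim follows.

Now let $\rho=p/q$, and put $\delta_\nu=q\rho_\nu-p$. Then $0\ne\delta_\nu\to0$. Fix $J$ with $|J|\le\eta$, and let $y\in J$. It suffices to show that every row annihilating $V_y$ is valid on $J$, for then $V_y=V(J)$.

The rows supported in $W_0$ that annihilate $V_y$ form a $\mathbb K[x]$-module. Let the rows of the matrix $\Pi$ be a basis of this module.

Let $a$ be any row annihilating $V_y$. We can eliminate its entries outside $W_0$ by finitely many blocks, dividing only by their determinants. After multiplication by a product of these determinants, $a$ is thus a polynomial combination of block rows and rows of $\Pi$. Therefore, for almost all $\nu$ and all $x\in J$,
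$$\Pi_\nu(x)K_\nu(x)=0\quad\Longrightarrow\quad a_\nu(x)K_\nu(x)=0.\tag{5.4}$$

By (5.3) with $(k,l)=\pm(q,p)$, the rows of $\Pi(x\pm\boldsymbol\delta)S^{\pm p}$ annihilate $V_y$, where $\boldsymbol\delta=q\boldsymbol\rho-p$. Applying (5.4) to these rows and using (1.2), we get, for almost all $\nu$ and all $x\in J$,
$$\Pi_\nu(x)K_\nu(x)=0\quad\Longrightarrow\quad\Pi_\nu(x\pm\delta_\nu)K_\nu(x\pm\delta_\nu)=0.\tag{5.5}$$

For some polynomial $g\ne0$, the rows of $g\Pi$ are valid on an interval $J'\subset J$ around $y$. So the left side of (5.5) holds in $J'$ with at most $\deg g$ exceptions. For large $\nu$, every progression $x+\delta_\nu\mathbb Z$ has more than $\deg g$ points in $J'$. Repeated use of (5.5) shows that $\Pi$ is valid on all of $J$. By (5.4), so is $a$.

**Step 3. Conclusion.** Write $V=V_y$, and let $t$ not be a knot. For every $k$, the row (5.2) is valid near $t-k\rho$, so it annihilates $V$. For $c\in V$, the polynomial
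$$z\longmapsto\sum_lc_l\,\boldsymbol\phi_{[t-l]}(z-l)\tag{5.6}$$
therefore vanishes at all points $x+k\boldsymbol\rho$ and is zero. Its $m$ coefficients define rows that annihilate $V$.

Let $R=4N+3$, and choose one point $t$ in each knot interval that meets $[-R,R]$. After multiplication by a nonzero polynomial, the resulting finitely many rows are valid on some interval. By (5.1), for almost all $\nu$ there are $x_\nu$ and $0\ne c^\nu\in K_\nu(x_\nu)$ for which all the polynomials (5.6), formed with $\beta_\nu$, vanish.

Suppose that $\beta\notin\mathbb N$. Normalize $\max_{l\in W_0}|c^\nu_l|=1$. The pivot equations bound each coordinate, so a subsequence converges coordinatewise to some $c$. Then $F_c=0$ on $[-R,R]$ and $c|_{W_0}\ne0$. This contradicts Lemma 1.1(a).

Suppose that $\beta=n\in\mathbb N$. Then $\theta_\nu=\beta_\nu-n$ is nonzero and tends to $0$. Let $I_\nu$ be the corresponding interval of Section 2. By Lemma 2.2, $c^\nu$ agrees on $W_0$ with a balanced sequence. For large $\nu$, the samples of the pivot equations lie outside $\mathbb Z+I_\nu$. By (2.1) the balanced sequence satisfies all pivot equations, so it equals $c^\nu$. Proposition 2.1 gives $(\alpha_\nu,\beta_\nu)\in\mathcal S_m$, a contradiction. ∎

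**Example 5.2.** The exceptional hyperbola cannot be omitted, as the following obstructions of the type found in [8, 14] show. Let $s\ge5$ be odd, $\alpha=1/s$ and $\beta=(s+2)/2$. This point satisfies (R$_1$) and the hypothesis of Lemma 3.2(a), so it is regular. It is not in $\mathcal S_m$, because (0.1) implies $|\beta-n|<\frac12$.

The $2\beta$-periodic cardinal splines of order $m$ form a space of dimension $s+2$. The equations $U(k\rho+\beta)=U(k\rho)$, $k\in\mathbb Z$, impose only $s$ conditions on this space, so they have a nonconstant solution. By (1.1) and Lemma 1.1(b), $\mathcal G(B_m,\alpha,\beta)$ is not a frame.

## 6. The complete frameset for high redundancy

**Theorem 6.1.** *Let $(\alpha,\beta)\in\mathbb H_1$, and assume that*

*(a) $\alpha\beta<1/(m+2)$, or (b) $m=2$ and $\alpha\beta\le\frac12$.*

*Then $\mathcal G(B_m,\alpha,\beta)$ is a frame if and only if $(\alpha,\beta)\notin\mathcal S_m$.*

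In Example 5.2 we have $\alpha\beta=\frac12+\frac1s$, so the constant in (b) cannot be increased. For earlier work on the hyperbolas $\alpha\beta=1/q$, see [11, 17].

By Proposition 2.1, we only need to consider a non-frame point with $\beta=n+\theta$, $0<|\theta|\le\frac12$. It suffices to show that $m|\theta|\le1$ and that some $K(x)$ contains a nonzero balanced sequence.

*Proof of (a).* Take a real $c\ne0$ in some $K(x)$. Consider a maximal open interval in which $F_c$ vanishes on no subinterval. Such intervals exist by Lemma 1.1(a). There are at most $m+1$ knots and more than $m+2$ samples per unit length, so the interval is bounded by Theorem 1.3.

Its endpoints are zeros of multiplicity $m-1$. If its closure contains $r$ knots, Theorem 1.3 gives $r\ge m+1$ and allows at most $r-m-1$ interior zeros. Let $L$ be the integer part of its length. Then $r-m-1\le(m+1)L$, while the interval contains at least $(m+2)L$ samples. Hence $L=0$, $r=m+1$, and the length is at most $\rho$.

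The closure thus contains exactly one knot $\xi_j$ from each class $j\beta+\mathbb Z$, $0\le j\le m$. Since $\rho<\frac12$, we have $\xi_{j+1}-\xi_j=\theta$. So the interval has the form $l+I$, and $m|\theta|\le\rho$. It follows that $F_c$ vanishes outside $\mathbb Z+I$, and $c$ is balanced by Lemma 2.2. ∎

*Proof of (b).* By Theorem 4.1, $\rho=p/q$ is rational. The finite-dimensional spaces $K(x)\cap\ell^\infty$ are invariant under $S^{\pm p}$. So one of them contains $c\ne0$ with $S^pc=zc$ and $|z|=1$.

Let $U$ be as in (1.1). Let $U_l$ be its linear piece on $[l,l+1]$, with slope $u_l$. The function
$$G=F_c(\cdot+\beta)=U(\cdot+\beta)-2U+U(\cdot-\beta)$$
vanishes on a translate $X$ of $\rho\mathbb Z$. On $[l+|\theta|,l+1-|\theta|]$ it equals the linear function
$$\Lambda_l=U_{l+n}(\cdot+\beta)-2U_l+U_{l-n}(\cdot-\beta).$$

**Step 1. $\Lambda_l=0$ for all $l$ in some residue class modulo $n$.** The convex hull $J_l$ of $X\cap[l,l+1]$ contains $l+\frac12$ in its interior. Since $\int_{J_l}G'=0$, we have $Mu=u$, where
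$$(Mv)_l=\frac1{2|J_l|}\int_{J_l}\big(v_{\lfloor t+\beta\rfloor}+v_{\lfloor t-\beta\rfloor}\big)\,dt.$$
The matrix $M$ is stochastic, preserves nondecreasing sequences, and has $M_{l,l\pm n}>0$. Call a nonempty set $A\subset\mathbb Z$ *closed* if $M_{l,i}=0$ for $l\in A$, $i\notin A$. Every closed set satisfies $A+n=A$.

If $z\ne1$, or if $z=1$ and $c$ has mean zero, we can choose $U$ with $S^pu=zu$. Let $A$ be a level set of $u$ on which $|u|$ is maximal. This set is closed.

Otherwise we may assume that $c$ is real and $p$-periodic with mean $1$. It takes a negative value, because $G$ vanishes on $X$. Put $w_l=\max_{i\le l}u_i$. Since $Mw$ is nondecreasing and $Mw\ge u$, we have $Mw\ge w$. So $w-u$ is periodic, nonconstant, and satisfies $M(w-u)\ge w-u$. The set where it is maximal is closed and different from $\mathbb Z$.

Let $A_0$ be a maximal run of consecutive integers in this set, and let $A_j=A_0+jn$. A row of $M$ with index in $A_j$ has mass $\frac12$ on each of $A_{j-1}$ and $A_{j+1}$. Hence the periodic sequence $v_l=u_l-jn$, $l\in A_j$, satisfies $Mv=v$ on $\bigcup_jA_j$. Let $A$ be the set where $v$ is maximal. This set is closed.

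In both cases, for $l\in A$ we have $G'=0$ almost everywhere on $J_l$, and $u_{l+n}-2u_l+u_{l-n}=0$. So $\Lambda_l$ has slope zero and $\Lambda_l(l+\frac12)=G(l+\frac12)=0$.

**Step 2. Passage to the next residue class.** Suppose that $\Lambda_{l-1}=0$ for all $l\in l_0+n\mathbb Z$. For these $l$ and $0\le\tau\le1-|\theta|$,
$$G(l+\tau)=c_{l+n}(\tau+\theta)_+-2c_l\tau+c_{l-n}(\tau-\theta)_+.$$
Put $l_j=l_0+jn\operatorname{sgn}\theta$ and $\gamma_j=c_{l_j}$. Choose points $l_j+\tau_j\in X$, with $\tau_j$ periodic in $j$, such that $\tau_j\in[|\theta|,1-|\theta|]$ if $|\theta|\le\frac14$, and $\tau_j\in[0,\frac12)$ otherwise. With $\sigma_j=(\tau_j-|\theta|)/(\tau_j+|\theta|)$, the equations $G(l_j+\tau_j)=0$ read
$$\gamma_{j+1}-\gamma_j=\begin{cases}\sigma_j(\gamma_j-\gamma_{j-1}),&\sigma_j\ge0,\\ \sigma_j\gamma_j,&\sigma_j<0.\end{cases}$$

If all $\sigma_j\ge0$, the differences contract at a uniform rate. They are bounded as $j\to-\infty$, so they vanish.

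Otherwise $|\theta|>\frac14$ and $-1\le\sigma_j<\frac13$. For successive indices $j<j'$ at which $\sigma$ is negative,
$$\gamma_{j'}=\big(1+\sigma_j(1+\sigma_{j+1}+\dots+\sigma_{j+1}\cdots\sigma_{j'-1})\big)\gamma_j.$$
The factor takes finitely many values in $(-\frac12,1)$. Boundedness gives $\gamma_j=0$ at these indices, and then at all indices.

In either case $c$ is constant on $l_0+n\mathbb Z$, and therefore $\Lambda_l=\Lambda_{l-1}=0$ on this class. By induction, $c$ is $n$-periodic and $G$ vanishes on $\frac12+\mathbb Z$. By (2.1), the balanced part of $c$ contributes nothing at these points. Hence the mean of $c$ is zero, and $c$ is balanced. ∎
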